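\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{questions}{Questions}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Universal F\o lner sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 03D40, 43A07}

\begin{abstract}
We construct a computable sequence of finite subsets of a free group whose image in every amenable quotient is a F\o lner sequence. It follows that a finitely generated group has computable F\o lner sets if and only if its F\o lner function is subrecursive. In particular, all recursively presented amenable groups and all finitely generated solvable groups have computable F\o lner sets, and the property passes to quotients. This answers three questions of Cavaleri. We also show that the property is not preserved by extensions.
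\end{abstract}

\maketitle

\section*{Introduction}

This paper is about F\o lner sets that can be written down without knowing the relations of the group. Let $\F_X$ be the free group on a finite set $X$. A \emph{marked group} is a group $\Gamma$ together with an epimorphism $\pi\colon\F_X\to\Gamma$. A non-empty finite set $F\subset\Gamma$ is \emph{$n$-F\o lner} if $|F\setminus xF|\le |F|/n$ for every $x\in X$. The least size of such a set is the value $F_\Gamma(n)$ of Vershik's \emph{F\o lner function} \cite{V}. A function is \emph{subrecursive} if it has a recursive upper bound.

\begin{definition}[Cavaleri \cite{C1}]
The group $\Gamma$ has \emph{computable F\o lner sets} if there is an algorithm with\\
INPUT: $n\in\mathbb N$;\\
OUTPUT: a finite set $W\subset\F_X$ whose image $\pi(W)$ is $n$-F\o lner.
\end{definition}

The marking plays no role in this property \cite[Proposition 1]{C1}. Vershik had asked whether F\o lner sets can be described when the Word Problem is unsolvable. The main theorem of \cite{C1} says that they can for the finitely presented solvable groups of Kharlampovich \cite{K}. On the other hand, computable F\o lner sets force $F_\Gamma$ to be subrecursive, and Erschler \cite{E} constructed amenable groups for which it is not. Three problems are left open in \cite{C1}.

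\begin{questions}[Cavaleri]
Are F\o lner sets computable
\begin{enumerate}
\item in every finitely generated solvable group?
\item in every quotient of a group in which they are computable?
\item in every group with subrecursive F\o lner function?
\end{enumerate}
\end{questions}

The closest later results concern a recursively presented amenable group $\Gamma$. Cavaleri \cite{C2} proved that $F_\Gamma$ is subrecursive, that $\Gamma$ has computable Reiter functions, and that one can compute a set of words whose image \emph{contains} an $n$-F\o lner set. He also proved that one-to-one preimages of $n$-F\o lner sets are computable exactly when the Word Problem is solvable. Duda and Ivanov \cite{DI} extended these results to groups that are not finitely generated. Whether $\Gamma$ has computable F\o lner sets is stated as open in \cite{C2}. The difficulty is that a relation which has not yet been discovered may collapse the interior of a set much more than its boundary.

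We show that one sequence of sets of words works for all groups at once. Put
\begin{equation}\label{standard}
\partial F:=\sum_{x\in X}|xF\setminus F|,\qquad
h_\Gamma(k):=\min\Big\{\frac{\partial F}{|F|}:\ F\subset\Gamma,\ 1\le|F|\le k\Big\}.
\end{equation}

\begin{theor}\label{A}
There is a computable sequence $V_1\subset V_2\subset\cdots$ of finite symmetric sets with union $\F_X$ such that, for every marked group $\Gamma$ and every $k$,
\[
\frac{\partial\,\pi(V_k)}{|\pi(V_k)|}\le h_\Gamma(k)+\frac1k .
\]
In particular, $(\pi(V_k))_k$ is a two-sided F\o lner sequence whenever $\Gamma$ is amenable.
\end{theor}

Thus in every marked group, amenable or not, these ratios converge to the best possible value, the isoperimetric constant $\inf_k h_\Gamma(k)$. The F\o lner statement also holds for the free group of countable rank, and so covers all countable amenable groups (Corollary \ref{countable}). By Erschler's examples there can be no rate of convergence common to all amenable groups. The rate turns out to be the only obstruction to computability.

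\begin{theor}\label{B}
A finitely generated group has computable F\o lner sets if and only if its F\o lner function is subrecursive. The class of these groups contains all finitely generated recursively presented amenable groups and all finitely generated solvable groups. It is closed under taking quotients and finitely generated subgroups.
\end{theor}

So all three questions have a positive answer. After the Preliminaries, the paper proceeds as follows.

\subsubsection*{Section \ref{rec}} We bound the boundary of a union of translates of \emph{templates}, which are finite models of optimal F\o lner sets. The model for this bound is an inequality of Petridis \cite[Proposition 2.1]{P}; see \cite{BL} for submodular methods of this kind in group actions. We need a version that allows several templates, whose relations may fail. The exact case already settles recursively presented and solvable groups.

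\subsubsection*{Section \ref{taper}} We thicken a ball in the direction of a normal subgroup. The result is almost invariant under given elements of that subgroup, in every action, up to an error that is small compared with a fully thickened smaller ball.

\subsubsection*{Section \ref{univ}} We combine all templates of a given radius into one set. A template whose relations hold in $\Gamma$ absorbs the errors made by the others. This proves Theorems \ref{A} and \ref{B}.

\subsubsection*{Section \ref{ext}} The two results of \cite{C1} on non-split extensions assume that the quotient has solvable Word Problem, and the second also assumes that the kernel has subrecursive distortion. It is left open there whether these hypotheses are needed. We remove the first and show that the second cannot be removed.

\medskip
The analogue of our main estimate for Reiter functions is false (Remark \ref{reiter}). We do not know whether every group with subrecursive F\o lner function has computable Reiter functions.

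\section*{Preliminaries}

We write $\F$ for $\F_X$. Until Theorem \ref{main} is proved, $X$ may also be countably infinite. If $\Gamma$ is a marked group, then $\F$ acts through $\pi$ on every $\Gamma$-set, and in particular on $\Gamma$ itself by left multiplication.

It costs nothing to allow a more general boundary. Fix a list $\mathcal S=(S_1,\dots,S_q)$ of finite subsets of $\F$, each containing $1$, with repetitions allowed. Put
\[
\Sigma:=S_1\cup\dots\cup S_q,\qquad A_k:=(\Sigma^{-1}\Sigma)^k .
\]
For a finite subset $E$ of an $\F$-set let
\[
\partial E:=\sum_{j=1}^q|S_jE\setminus E|,\qquad\text{so that}\qquad \sum_{j=1}^q|S_jE|=q|E|+\partial E .
\]
Define $h_\Gamma(k)$ from this boundary as in \eqref{standard}. For finite $X$, the \emph{standard list} $(\{1,x\})_{x\in X}$ gives the boundary of the Introduction. For that list,
\begin{equation}\label{compare}
\partial F\le \frac{|F|}{n}\ \Longrightarrow\ F\text{ is $n$-F\o lner},\qquad\quad
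k\ge F_\Gamma(|X|n)\ \Longrightarrow\ h_\Gamma(k)\le\frac1n .
\end{equation}

\begin{definition}
Let $P\subset\F$ be a finite set containing $1$, and let $\sim$ be an equivalence relation on $\Sigma P$. Write $[u]$ for the class of $u$, and $[U]$ for the set of classes meeting $U$. For $Q\subset P$ put $\phi(Q):=\sum_j|[S_jQ]|$. The pair $T=(P,\sim)$ is a \emph{template} if
\begin{itemize}
\item[(T1)] for each $s\in\Sigma$ the map $p\mapsto[sp]$ is injective on $P$;
\item[(T2)] $\phi(Q)/|Q|\ge\phi(P)/|P|$ for every non-empty $Q\subset P$.
\end{itemize}
The \emph{ratio} and the \emph{relators} of $T$ are
\[
h(T):=\frac{\phi(P)}{|P|}-q,\qquad R(T):=\{u^{-1}v:\ u\sim v\}.
\]
We say that $T$ \emph{holds} in a marked group if $\pi(R(T))=\{1\}$.
\end{definition}

Being a template is a decidable property of a finite object. It does not refer to any quotient of $\F$.

\begin{lemma}\label{exists}
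For every marked group $\Gamma$ and every $k$, the minimum $h_\Gamma(k)$ is attained by a subset of $\pi(A_k)$. Moreover, some template $T=(P,\sim)$ with $P\subset A_k$, $|P|\le k$ and $h(T)=h_\Gamma(k)$ holds in $\Gamma$.
\end{lemma}

\begin{proof}
Among the sets attaining $h_\Gamma(k)$ choose $F$ of least size. After a right translation, $1\in F$. Join $f,f'\in F$ when $\Sigma f\cap\Sigma f'\ne\emptyset$. The quantity $\sum_j|S_jF|$ is additive over the components of this graph, so some component has boundary ratio at most that of $F$. Hence the graph is connected, and $F\subset\pi(A_k)$.

Lift $F$ bijectively to a set $P\subset A_k$ containing $1$, and let $u\sim v$ mean $\pi(u)=\pi(v)$. Then (T1) holds. For $Q\subset P$ we have $\phi(Q)=q|Q|+\partial\pi(Q)$. This gives (T2) and $h(T)=h_\Gamma(k)$.
\end{proof}

\begin{lemma}\label{weights}
For every template $T=(P,\sim)$ there are numbers $\theta(j,s,p)\ge0$, indexed by $1\le j\le q$, $s\in S_j$ and $p\in P$, such that
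\begin{align}
\sum_{s\in S_j,\ p\in P:\ sp\in z}\theta(j,s,p)&=1&&\text{for all $j$ and all $z\in[S_jP]$},\label{out}\\
\sum_{j}\sum_{s\in S_j}\theta(j,s,p)&=q+h(T)&&\text{for all $p\in P$}.\label{in}
\end{align}
\end{lemma}

\begin{proof}
Let $Z:=\{(j,z):z\in[S_jP]\}$, so that $|Z|=\phi(P)$. Join $p\in P$ to $(j,[sp])$ for all $j$ and all $s\in S_j$. By (T2), a set $Q\subset P$ has at least $|Q||Z|/|P|$ neighbours. Replace each point of $P$ by $|Z|$ copies and each point of $Z$ by $|P|$ copies. The resulting bipartite graph has a perfect matching by Hall's theorem.

Weight each original edge by the number of matching edges above it, divided by $|P|$. The weights add up to $1$ at each point of $Z$, and to $|Z|/|P|$ at each point of $P$. Assign the weight of the edge from $p$ to $(j,z)$ to one triple $(j,s,p)$ with $sp\in z$, and give the remaining triples weight $0$.
\end{proof}

\section{Recursively presented groups}\label{rec}

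\begin{theorem}\label{union}
Let $T_i=(P_i,\sim_i)$ be finitely many templates with $h(T_i)\le h$, and let $C_i$ be finite subsets of an $\F$-set $Y$. Then $E:=\bigcup_iP_iC_i$ satisfies
\[
\partial E\le h|E|+q\sum_i|\Sigma P_i|\,\big|R(T_i)C_i\setminus C_i\big| .
\]
\end{theorem}

\begin{proof}
Call $y\in Y$ \emph{regular} if, for every $i$ and all $u\sim_iv$, we have $y\in uC_i$ exactly when $y\in vC_i$. If $y\in vC_i\setminus uC_i$ with $u\sim_iv$, then $u^{-1}y\in R(T_i)C_i\setminus C_i$. So there are at most $\sum_i|\Sigma P_i||R(T_i)C_i\setminus C_i|$ irregular points. It therefore suffices to show that there are at most $(q+h)|E|$ pairs $(j,y)$ with $y\in S_jE$ regular.

For $y\in Y$ put
\[
b(y):=|\{(i,p):\ p\in P_i,\ y\in pC_i\}| ,
\]
which is positive exactly on $E$. For a regular point $y\in S_jE$ put
\[
a_j(y):=|\{(i,z):\ z\in[S_jP_i],\ y\in uC_i\text{ for }u\in z\}| ,
\]
where classes are taken for $\sim_i$. By regularity the choice of $u\in z$ is irrelevant, and $a_j(y)>0$. If $s\in S_j$, then $(i,p)\mapsto(i,[sp])$ sends the pairs counted by $b(s^{-1}y)$ to pairs counted by $a_j(y)$. This map is injective by (T1), so $b(s^{-1}y)\le a_j(y)$.

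Let $\theta_i$ be the weights that Lemma \ref{weights} gives for $T_i$. By \eqref{out},
\[
1=\sum_{\substack{i,\ s\in S_j,\ p\in P_i\\ y\in spC_i}}\frac{\theta_i(j,s,p)}{a_j(y)}
\le\sum_{\substack{i,\ s\in S_j,\ p\in P_i\\ s^{-1}y\in pC_i}}\frac{\theta_i(j,s,p)}{b(s^{-1}y)} .
\]
Sum over the pairs $(j,y)$ and substitute $y'=s^{-1}y$. By \eqref{in}, the number of pairs is at most
\[
\sum_{y'\in E}\frac1{b(y')}\sum_{(i,p):\ y'\in pC_i}\ \sum_j\sum_{s\in S_j}\theta_i(j,s,p)\le(q+h)|E| .\qedhere
\]
\end{proof}

If a template $T=(P,\sim)$ holds in $\Gamma$, its relators act trivially on every $\Gamma$-set. The error term then vanishes, and
\begin{equation}\label{exact}
\partial(PB)\le h(T)\,|PB|\qquad\text{for every finite subset $B$ of a $\Gamma$-set.}
\end{equation}
With $q=1$ and $B\subset\Gamma$, this is essentially Petridis's inequality.

\begin{corollary}\label{rp}
Let $X$ be finite, take the standard list, and let $\Gamma$ be a quotient of a recursively presented amenable marked group. Given $n$, one can compute a non-empty finite set $P\subset\F$ such that $\partial(PB)\le|PB|/n$ for every finite subset $B$ of a $\Gamma$-set. In particular $\Gamma$ has computable F\o lner sets. This applies to every finitely generated solvable group.
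\end{corollary}

\begin{proof}
Let $\Gamma_0$ be the recursively presented amenable group. Enumerate the templates of ratio at most $1/n$. As in \cite[Theorem 3.1]{C2}, enumerate in parallel the words that are trivial in $\Gamma_0$. Stop when all relators of some template $(P,\sim)$ have appeared. By amenability and Lemma \ref{exists}, this happens eventually. The template holds in $\Gamma$, so \eqref{exact} applies. Taking $B=\{1\}\subset\Gamma$ shows that $\pi(P)$ is $n$-F\o lner.

Finally, a finitely generated solvable group is a quotient of a free solvable group of finite rank, which is amenable and recursively presented.
\end{proof}

\begin{corollary}\label{mono}
Subrecursivity of the F\o lner function passes to quotients and to finitely generated subgroups.
\end{corollary}

\begin{proof}
This is known (see \cite[Lemma 2.2]{E} for quotients), and it is immediate here. For a quotient $Q$ of $\Gamma$, Lemma \ref{exists} and \eqref{exact} with $B=\{1\}\subset Q$ give $h_Q(k)\le h_\Gamma(k)$. For a subgroup $H$, add its generators to $X$ and apply Lemma \ref{exists} to the list formed from these generators alone. The minimizing set then lies in $H$. In both cases \eqref{compare} finishes the proof.
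\end{proof}

\section{Almost invariant sets}\label{taper}

We now prepare to control the error term in Theorem \ref{union} for templates that do not hold. For fixed $B$, a pigeonhole argument would find a thickening of $B$ whose error is small compared with a larger thickening. But the right amount of thickening depends on $B$ and on the action, and the algorithm knows neither. We therefore thicken each word by a different amount.

\begin{theorem}\label{thick}
Let $A,R\subset\F$ be finite sets containing $1$, and let $\ell>r\ge1$ be integers. One can compute finite sets $C,D\subset\F$ with the following properties.
\begin{itemize}
\item[(i)] $D$ contains $1$ and lies in the normal closure of $R$, and $A^\ell\subset C\subset A^\ell D$.
\item[(ii)] For every finite subset $B$ of an $\F$-set there is a set $C'$ such that
\[
CB\subset C'\subset CB\cup A^rDB\qquad\text{and}\qquad|RC'\setminus C'|\le\frac2r\,|A^rDB| .
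\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $L:=\{g^{-1}\rho g:\ g\in A^\ell,\ \rho\in R\}$. Then $1\in L$, and $Rg\subset gL$ for every $g\in A^\ell$.

Regard $A$ as an ordered alphabet. For a string $w$ over $A$, let $|w|$ be its length and let $\bar w\in\F$ be the product of its letters. Order the strings first by length and then lexicographically. Note that
\begin{equation}\label{order}
u'<u\ \Longrightarrow\ u'v<uv .
\end{equation}
Let $M$ be the number of strings with $r<|w|\le\ell$. Number them by $\lambda(w)\in\{0,\dots,M-1\}$ in \emph{decreasing} order, so that smaller strings receive larger numbers. Define
\[
C:=\bigcup_{r<|w|\le\ell}\bar w\,L^{\lambda(w)},\qquad D:=L^{M+r}.
\]
Property (i) is clear.

Now let $B$ be given. The sets $A^rL^tB$ with $M\le t\le M+r$ increase to $A^rDB$. So there is $t$ with $M\le t<M+r$ and
\begin{equation}\label{inner}
|A^rL^{t+1}B\setminus A^rL^tB|\le\frac1r\,|A^rDB| .
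\end{equation}
Put $C':=CB\cup A^rL^tB$. We claim that for strings $w,w'$,
\begin{equation}\label{cover}
r<|w|\le\ell\ \text{ and }\ w'<w\quad\Longrightarrow\quad \overline{w'}\,L^{\lambda(w)+1}B\subset C' .
\end{equation}
Indeed, if $|w'|>r$, then $\lambda(w')\ge\lambda(w)+1$. If $|w'|\le r$, then $\overline{w'}\in A^r$ and $\lambda(w)+1\le M\le t$.

Let $Z:=RCB\setminus C'$. Since $RA^rL^tB\subset A^rL^{t+1}B$, by \eqref{inner} it remains to prove that $|Z|\le|A^rDB|/r$. For each $y\in Z$ choose a string $w_y$ with $r<|w_y|\le\ell$ and
\[
y\in\overline{w_y}\,L^{\lambda(w_y)+1}B .
\]
There are $r+1$ factorizations $w_y=uv$ with $0\le|v|\le r$. Each of them gives a point
\[
\bar u^{-1}y\in\bar v\,L^{\lambda(w_y)+1}B\subset A^rDB .
\]
We show that the map $(y,u)\mapsto\bar u^{-1}y$ is injective. Suppose that $(y,u)$ and $(y',u')$ have the same image, and write $w_y=uv$. If $u'<u$, then
\[
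y'=\overline{u'}\,\bar u^{-1}y\in\overline{u'v}\,L^{\lambda(w_y)+1}B\subset C'
\]
by \eqref{order} and \eqref{cover}. This contradicts $y'\in Z$. By symmetry $u<u'$ is impossible too. So $u=u'$, and then $y=y'$. Hence $(r+1)|Z|\le|A^rDB|$.
\end{proof}

\section{Universal F\o lner sets}\label{univ}

\begin{theorem}\label{main}
There is an algorithm with\\
\textup{INPUT:} a list $\mathcal S$ and an integer $k\ge1$;\\
\textup{OUTPUT:} a finite set $W\subset\F$ containing $1$ such that
\[
\partial(WB)\le\Big(h_\Gamma(k)+\frac1k\Big)|WB|
\]
for every marked group $\Gamma$ and every finite subset $B$ of a $\Gamma$-set.
\end{theorem}

\begin{proof}
Put $A:=A_k$. List all templates $T_i=(P_i,\sim_i)$ with $P_i\subset A$ in such a way that
\[
h(T_1)\ge h(T_2)\ge\dots\ge h(T_m),
\]
and put $r:=2kqm|\Sigma A|$. For each $i$, Theorem \ref{thick} with $R=R(T_i)$ and $\ell=r+i$ gives sets $C_i$ and $D_i$.

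Let $E$ be the union of the products of $D_1,\dots,D_m$ in all possible orders. Let $E_i$ be the corresponding union for the $m-1$ sets $D_j$ with $j\ne i$, an empty product being $\{1\}$. Then $D_iE_i\subset E$. The output is
\[
W:=\bigcup_{i=1}^mP_i\,C_i\,E_i .
\]

Let $\Gamma$ and $B$ be given. By Lemma \ref{exists} there is an index $c$ such that $T_c$ holds in $\Gamma$ and $h(T_c)=h_\Gamma(k)$. Since $D_c$ lies in the normal closure of $R(T_c)$, we have $\pi(D_c)=\{1\}$, and so $EB=E_cB$. As $1\in P_c$ and $A^{r+c}\subset C_c$, it follows that
\begin{equation}\label{core}
A^{r+c}EB\subset P_cC_cE_cB\subset WB .
\end{equation}

For $i<c$ we have
\[
P_iC_iE_iB\subset A^{r+i+1}D_iE_iB\subset A^{r+c}EB .
\]
By \eqref{core} these terms are redundant, that is, $WB=\bigcup_{i\ge c}P_iC_iE_iB$.

For $i\ge c$, apply Theorem \ref{thick}(ii) to the finite set $E_iB$. Since $A^rD_iE_iB\subset A^rEB\subset WB$, we obtain a set $C_i'$ with
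\[
C_iE_iB\subset C_i'\subset C_iE_iB\cup A^rEB,\qquad|R(T_i)C_i'\setminus C_i'|\le\frac2r\,|WB| .
\]
Moreover $P_iA^rEB\subset A^{r+1}EB\subset WB$ by \eqref{core}. Passing to $C_i'$ therefore adds nothing to the union:
\[
WB=\bigcup_{i\ge c}P_iC_i' .
\]
All templates in this union have ratio at most $h_\Gamma(k)$. Theorem \ref{union} gives
\[
\partial(WB)\le h_\Gamma(k)|WB|+qm|\Sigma A|\,\frac2r\,|WB|=\Big(h_\Gamma(k)+\frac1k\Big)|WB| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $W_k$ be the output of Theorem \ref{main} for the standard list. Starting from $V_0:=\{1\}$, let $U_k$ be the union of $V_{k-1}$ and the ball of radius $k$ in $\F$, and put
\[
V_k:=W_kU_kW_k^{-1}.
\]
This set is symmetric and contains $U_k$. Theorem \ref{main} with $B=\pi(U_kW_k^{-1})\subset\Gamma$ gives the required inequality.

If $\Gamma$ is amenable, then $h_\Gamma(k)\to0$. The sets $\pi(V_k)$ are then asymptotically left invariant under the generators, and hence under every element of $\Gamma$. Being symmetric, they are also asymptotically right invariant.
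\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\Gamma$ has computable F\o lner sets, the size of the output is a recursive bound for $F_\Gamma$. Conversely, let $f$ be a recursive bound for $F_\Gamma$. On input $n$, return $V_k$ with
\[
k=\max\{2n,\ f(2|X|n)\}.
\]
By \eqref{compare} we have $h_\Gamma(k)+1/k\le1/n$, so $\pi(V_k)$ is $n$-F\o lner. The other assertions now follow from Corollaries \ref{rp} and \ref{mono}.
\end{proof}

\begin{corollary}\label{countable}
The free group on $x_1,x_2,\dots$ is the union of a computable increasing sequence of finite symmetric sets whose image in every amenable quotient is a two-sided F\o lner sequence.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{A} with two changes at step $k$. Take the ball of radius $k$ in the letters $x_1,\dots,x_k$. Use the list in which $\{1,x_j\}$ occurs $2^{k-j}$ times, for $1\le j\le k$. After division by $2^k$, Theorem \ref{main} gives
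\[
\sum_{j\le k}2^{-j}\,\frac{|x_j\pi(V_k)\setminus\pi(V_k)|}{|\pi(V_k)|}\le\sum_{j\ge1}2^{-j}\,\frac{|x_jF\setminus F|}{|F|}+\frac1k
\]
for every $F\subset\Gamma$ with $1\le|F|\le k$. If $\Gamma$ is amenable, the sum on the right can be made arbitrarily small by the choice of $F$. So the left side tends to $0$.
\end{proof}

\begin{remark}\label{reiter}
Theorem \ref{main} has no analogue for pushforwards of measures. Let $X=\{x_1,\dots,x_m\}$, and let $\Gamma_i\cong\Z^{m-1}*\Z$ be the marked group in which the generators other than $x_i$ commute. A cube of side $m$ shows that $h_{\Gamma_i}(m^{m-1})\le2$. So a single set of words has boundary ratio at most $3$ in every $\Gamma_i$.

Now let $\mu$ be a probability measure on $\F$ with pushforward $\mu_i$ on $\Gamma_i$, and put $\delta_{ij}:=\frac12\|x_j\mu_i-\mu_i\|_1$. For $i\ne j$, both $\Gamma_i$ and $\Gamma_j$ map onto the free group on $x_i,x_j$. There every finite set satisfies $|x_iF\setminus F|+|x_jF\setminus F|\ge|F|$, because it spans a forest. Applying this to the level sets of the pushforward of $\mu$ gives $\delta_{ij}+\delta_{ji}\ge1$. Hence $\sum_j\delta_{ij}\ge(m-1)/2$ for some $i$.
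\end{remark}

\section{Extensions}\label{ext}

Let $N$ be a normal subgroup of a finitely generated group $\Gamma$. If $N$ is finitely generated, its \emph{distortion} at $n$ is the largest length in $N$ of an element of $N$ that has length at most $n$ in $\Gamma$.

\begin{corollary}\label{extcor}
Suppose that $\Gamma/N$ has computable F\o lner sets. Suppose also that $N$ is Abelian, or that $N$ is finitely generated with computable F\o lner sets and subrecursive distortion. Then $\Gamma$ has computable F\o lner sets.
\end{corollary}

\begin{proof}
The same statement with ``subrecursive F\o lner function'' in place of ``computable F\o lner sets'' is proved in \cite[Sections 2 and 4]{C1}. Apply Theorem \ref{B}.
\end{proof}

The hypothesis on distortion is needed even when the quotient has solvable Word Problem. The example below obtains its alternating groups by the method of B.~H.~Neumann \cite{N}. Diagonal products are also used to produce large F\o lner functions in \cite{BZ}.

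\begin{theorem}\label{counter}
There is an exact sequence $1\to N\to\Gamma\to K\to1$ of finitely generated groups in which $N$ has computable F\o lner sets, $K$ is amenable with solvable Word Problem, and $\Gamma$ does not have computable F\o lner sets.
\end{theorem}

\begin{proof}
For $j\ge1$ put $d_j:=2j+3$. Let $p_1<p_2<\cdots$ be odd primes, to be chosen in Step 4. Let $\Omega_j$ be the ring of matrices over $\Z/p_j$ with rows and columns indexed by $\Z/d_j$, and write $\varepsilon_{i,i'}$ for its matrix units. In each $\Omega_j$ put
\[
t:=\sum_i\varepsilon_{i+1,i},\qquad e:=1-2\varepsilon_{0,0},\qquad a:=1+2\varepsilon_{0,-1}.
\]
Then $a^{\pm1}=1\pm t\mp et$ and $t^iat^{-i}=1+2\varepsilon_{i,i-1}$.

We define elements of $\prod_j\Sym(\Omega_j)$ by using the same formula in all coordinates. Let $G$ be generated by the maps
\[
z\mapsto z+1,\qquad z\mapsto zt,\qquad z\mapsto ze .
\]
Let $\sigma$ be the transposition $(0,\,1)$, and let $\beta_1\colon z\mapsto tz$ and $\beta_2\colon z\mapsto az$. Put
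\[
N:=\langle G,\sigma\rangle,\qquad\Gamma:=\langle N,\beta_1,\beta_2\rangle .
\]
In each coordinate $\langle t,e\rangle$ is metabelian, so $G$ is solvable. If $g$ is a group word in $t,e$ and $c$ is an integer combination of such words, then $z\mapsto zg+c$ lies in $G$. Consequently the transposition $(c,\,c+g)$ lies in $N$.

\smallskip
\emph{Step 1: $N$ is normal in $\Gamma$.}
Let $u\in\{t^{\pm1},a^{\pm1}\}$. The map $z\mapsto uz$ commutes with right multiplications. It conjugates $z\mapsto z+1$ to $z\mapsto z+u$, which lies in $G$. It conjugates $\sigma$ to $(0,\,u)$, which lies in $N$ when $u=t^{\pm1}$. When $u=a^{\pm1}$, the four points $0,\ 1,\ 1\pm t,\ u$ are distinct in every coordinate, and the transpositions of consecutive points lie in $N$. So $(0,\,u)\in N$ in this case too.

\smallskip
\emph{Step 2: $N$ has computable F\o lner sets.}
Given $n$, compute $P$ from Corollary \ref{rp} for the solvable group $G$. Let $L\le N$ be generated by the elements $g^{-1}\sigma g$ with $g\in P$. In each coordinate $L$ moves at most $2|P|$ points. So $L$ is a $|P|$-generated subgroup of a product of copies of $\Sym(2|P|)$. With $b:=(2|P|)!$, there are at most $b^{|P|}$ different projections to the factors, whence $|L|\le b^{b^{|P|}}$.

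The set $PL\subset N$ is invariant under $\sigma$. By Corollary \ref{rp} with $B=L$, it is $n$-F\o lner for the generators of $G$. Thus $F_N$ is subrecursive, and Theorem \ref{B} applies.

\smallskip
\emph{Step 3: the quotient.}
The words in $t,e$ generate $\Omega_j$ additively, so $N$ projects onto $\Sym(\Omega_j)$. The commutator of $\sigma$ and $(t^{d_j},\,t^{d_j}+1)$ is a $3$-cycle in coordinate $j$. It is trivial in all later coordinates and even in the earlier ones. By induction on $j$, we get $\bigoplus_j\Alt(\Omega_j)\subset N$.

Let $K$ be the group generated by the matrices $t$ and $a$ taken over $\Z$, with index set $\Z$. A word $w$ in $t,a$ can be rewritten as $t^su$, where $u$ is a product of matrices $1\pm2\varepsilon_{i,i-1}$ with $|i|\le|w|$. Thus $u$ is unitriangular and equals the identity outside a finite block. So $K$ is (locally nilpotent)-by-cyclic, hence amenable, and it has solvable Word Problem. When $d_j>2|w|+2$, the value of $u$ in $\Omega_j$ is given by the same block modulo $p_j$. We show that $w(\beta_1,\beta_2)\in N$ if and only if $w=1$ in $K$. This gives $\Gamma/N\cong K$.

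If $w=1$ in $K$, then $w(\beta_1,\beta_2)$ is trivial in all but finitely many coordinates. It is even in every coordinate, because $t$ and $a$ have odd order in $\Omega_j$. So it lies in $N$.

Conversely, suppose that $w(\beta_1,\beta_2)\in N$. Then in each $\Omega_j$ the map $z\mapsto wz$ agrees with a map $z\mapsto zg+c$ outside a set of size bounded independently of $j$. Distinct affine maps differ on at least half of $\Omega_j$, so for large $j$ the two maps are equal. This forces $c=0$, $g=w$, and $w$ scalar in $\Omega_j$. Looking at a basis vector outside the block, we see that $s=0$ and that the scalar is $1$. Since $p_j\to\infty$, we get $u=1$ over $\Z$. So $w=1$ in $K$.

\smallskip
\emph{Step 4: the choice of the primes.}
Let $H_j\le GL_{d_j}(\Z)$ be generated by $t$ and $a$, with index set $\Z/d_j$. Let $\bar H_j\subset\Omega_j$ be its reduction modulo $p_j$. Taking iterated commutators of the matrices $1+2\varepsilon_{i,i-1}$ shows that $H_j$ contains $1+2^{d_j-1}\varepsilon_{-1,0}$. By ping-pong, this matrix and $a$ generate a free group of rank two. So $H_j$ is not amenable. For the list $(\{1,t\},\{1,a\})$ there is therefore an integer $n_j$ with $h_{H_j}(k)>1/n_j$ for all $k$.

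Let $f_1,f_2,\dots$ be all the positive total recursive functions, and put $k_j:=f_j(2n_j)$. By Lemma \ref{exists}, the value $h_{H_j}(k_j)$ is determined by a finite ball. Choose $p_j$ so large that reduction modulo $p_j$ is injective on that ball. Then $h_{\bar H_j}(k_j)>1/n_j$.

Suppose that $F_\Gamma\le f_j$ for some $j$, where $\Gamma$ is marked by the six generators above. For the list $(\{1,\beta_1\},\{1,\beta_2\})$ we then have $h_\Gamma(k_j)\le1/n_j$. By Lemma \ref{exists}, a template of ratio at most $1/n_j$ holds in $\Gamma$, and its set $P$ consists of at most $k_j$ words in $\beta_1,\beta_2$. Apply \eqref{exact} to the subset $B=\{1\}$ of the $\Gamma$-set $\Omega_j$. The set $PB$ lies in $\bar H_j$, has at most $k_j$ elements, and has boundary ratio at most $1/n_j$. This contradicts the choice of $p_j$. So $F_\Gamma$ is not subrecursive, and $\Gamma$ does not have computable F\o lner sets.
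\end{proof}

\end{document}
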